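\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{pro}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\DM}{\mathcal D^{\{M_p\}}}
\newcommand{\DP}{\mathcal D'^{\{M_p\}}}
\newcommand{\DL}{\mathcal D'^{\{M_p\}}_{L^1}}
\newcommand{\DT}{\tilde{\mathcal D}'^{\{M_p\}}_{L^1}}

\begin{document}

\title[Convolution of Roumieu ultradistributions]{Convolution of Roumieu ultradistributions via local Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46F05; Secondary 46F10; 46E10}
\keywords{Convolution of ultradistributions; integrable ultradistributions; Shiraishi's criterion; Fourier series}

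\begin{abstract}
We give a short and elementary proof of a theorem of Dimovski, Pilipovi\'c, Prangoski, and Vindas: Roumieu ultradistributions $S$ and $T$ are convolvable precisely when $(\varphi*\check S)T$ is integrable for each test function $\varphi$. The argument consists of one Fourier series expansion and one application of the uniform boundedness principle on a Banach space. It does not require strong non-quasianalyticity of the weight sequence.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of the convolution of two ultradistributions of Roumieu type. Following Schwartz, one calls $S$ and $T$ convolvable if $\varphi(x+y)(S\otimes T)$ is integrable on $\RR^{2d}$ for every test function $\varphi$. For distributions, Shiraishi \cite{Sh} reduced this to a condition on $\RR^d$, the integrability of all the products $(\varphi*\check S)T$. His criterion was carried over to Beurling ultradistributions in \cite{KKP}.

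The Roumieu case came twenty years later. Here there are two natural spaces of integrable ultradistributions: $\DL$, which comes from an inductive limit topology, and $\DT$, which comes from a projective one. Pilipovi\'c and Prangoski \cite{PB} obtained the criterion with $\DT$ and with an extra hypothesis, the joint continuity of a bilinear form. Dimovski, Pilipovi\'c, Prangoski, and Vindas \cite[Thm.~8.2]{DPPV} then gave it its final form: \emph{$S,T\in\DP(\RR^d)$ are convolvable if and only if $(\varphi*\check S)T\in\DL(\RR^d)$ for all $\varphi\in\DM(\RR^d)$.}

The known proof has two substantial parts. One is the theorem of \cite{PB}, which rests on an approximation property of the predual of $\DT$, on vector-valued ultradifferentiable functions, and on $\varepsilon$ tensor products. The other is the topological identification of the two spaces of integrable ultradistributions, derived in \cite{DPPV} from Komatsu's parametrix and structure theorems for bounded sets. The parts are joined by Pt\'ak's closed graph theorem and a theorem on bilinear mappings of $(DF)$-spaces. Debrouwere and Vindas later showed that the short-time Fourier transform can take over the role of the parametrix under milder assumptions \cite{DV1}. In \cite{DV2} they combined it with the projective description of weighted $(LB)$-spaces of continuous functions, which gives another route to the second part. The sequential theory in \cite{MK} invokes the criterion from \cite{DPPV}; for a quasianalytic convolution theory, see \cite{PPV}.

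Our aim is to prove the theorem directly from the definitions. We replace both parts by a single test for integrability, which bounds the action of an ultradistribution on the functions $\chi(x-k)e^{i\nu\cdot x}$, where $\chi$ is a fixed cut-off and $k,\nu$ are lattice points. On $\RR^{2d}$ these functions are elementary tensors. In the variables $(x+y,y)$, Shiraishi's condition is exactly a statement about elementary tensors, and so the test applies at once. No result of \cite{DPPV} or \cite{PB} is used, nor any structure theorem, kernel theorem, or projective description. As a by-product, the condition $(M.3)$ assumed in those papers can be relaxed to $(M.3)'$.

Several of the ingredients have predecessors. Our expansion is a Gabor expansion with compactly supported windows, as in Daubechies, Grossmann, and Meyer \cite{DGM}. The test is a discrete relative of the time-frequency characterizations in \cite{DV1,DV2}, which are the closest earlier works in method; see also \cite{BDN} for descriptions of Schwartz' spaces by Wilson coefficients. The idea that the extra continuity hypothesis of \cite{PB} holds automatically is due to \cite{DPPV}. What we add is the observation that a bound on each Banach step suffices, and that one coefficient estimate then yields the whole theorem.

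The article has three further sections. Section \ref{prelim} fixes the notation, Section \ref{integrable} establishes the test, and Section \ref{convolution} deduces the convolvability criterion.

\section{Preliminaries}\label{prelim}

Let $M_p$, $p\in\NN$, be positive numbers with $M_0=1$ that satisfy
\begin{itemize}
\item[$(M.1)$] $M_p^2\le M_{p-1}M_{p+1}$, $p\in\ZZ_+$;
\item[$(M.2)$] $M_{p+q}\le c_0H^{p+q}M_pM_q$, $p,q\in\NN$, for some $c_0,H\ge1$;
\item[$(M.3)'$] $\sum_{p=1}^\infty M_{p-1}/M_p<\infty$.
\end{itemize}
We work on $\RR^n$, where $n$ will be $d$ or $2d$. Given a positive nondecreasing sequence $r=(r_p)_{p\ge1}$, put $R_0=1$, $R_p=r_1\cdots r_p$, and
\[
\|\psi\|_r=\sup_{\alpha\in\NN^n}\frac{\|\partial^\alpha\psi\|_{L^\infty}}{R_{|\alpha|}M_{|\alpha|}}\in[0,\infty],\qquad \psi\in C^\infty(\RR^n).
\]
An estimate with an infinite norm on its right-hand side is understood to be void. A number $h>0$ is identified with the constant sequence, for which $R_p=h^p$, and $\mathfrak R$ is the set of those $r$ that tend to infinity. The sequence $N_p=R_pM_p$ is logarithmically convex with $N_0=1$, so $N_pN_q\le N_{p+q}$. Leibniz' rule thus gives, for every $r$,
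\begin{equation}\label{leibniz}
\|\varphi\psi\|_{2r}\le\|\varphi\|_r\|\psi\|_r.
\end{equation}

Let $\BB_h$ be the Banach space of smooth functions with $\|\psi\|_h<\infty$, and let $\DM_{K,h}$ be its closed subspace of functions supported in the compact set $K$. The inductive limit of all $\DM_{K,h}$ is $\DM(\RR^n)$, and its dual is $\DP(\RR^n)$. We need two basic facts from Komatsu's theory.

The first is the Denjoy--Carleman theorem \cite[Sect.~4]{K1}: there is a function $\rho\in C^\infty(\RR)$, supported in $[-1/2,1/2]$, with $\int\rho=1$ and $\|\rho\|_h<\infty$ for all $h>0$. The second is that the operations occurring in the theorem are well defined \cite{K1,K2}. Namely, for $S,T\in\DP(\RR^d)$ and $\varphi\in\DM(\RR^d)$, the function $(\varphi*\check S)(y)=\langle S(x),\varphi(x+y)\rangle$ is a multiplier of $\DM(\RR^d)$, and
\[
\langle S\otimes T,\Phi\rangle=\langle T(y),\langle S(x),\Phi(x,y)\rangle\rangle=\langle S(x),\langle T(y),\Phi(x,y)\rangle\rangle
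\]
defines an element of $\DP(\RR^{2d})$.

The space $\DL$ is the dual of the closure of $\DM$ in $\varinjlim_{h\to\infty}\BB_h$. The space $\DT$ is the dual of the completion of $\DM$ for the directed family of norms $\|\cdot\|_r$, $r\in\mathfrak R$. Both are subspaces of $\DP$. By definition, $f\in\DT$ if and only if
\begin{equation}\label{proj}
\exists r\in\mathfrak R\ \ \exists C>0\ \ \forall\psi\in\DM:\qquad|\langle f,\psi\rangle|\le C\|\psi\|_r,
\end{equation}
while every $f\in\DL$ satisfies
\begin{equation}\label{ind}
\forall h>0\ \ \exists C>0\ \ \forall\psi\in\DM:\qquad|\langle f,\psi\rangle|\le C\|\psi\|_h.
\end{equation}
Since $\sup_ph^p/R_p<\infty$ for $r\in\mathfrak R$, the norm $\|\cdot\|_r$ is continuous on each $\BB_h$. Hence $\DT\subseteq\DL$.\footnote{In \cite{DPPV}, $\DL$ is also described as the dual of the inductive limit of the subspaces of $\BB_h$ formed by the functions all of whose derivatives vanish at infinity. This inclusion and \eqref{ind}, which are all that we use about $\DL$, are equally immediate from that description.}

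Finally, for $\nu\in\ZZ^n$ we write $e_\nu(x)=e^{i\nu\cdot x}$ and
\begin{equation}\label{defE}
E_r(\nu)=\|e_\nu\|_r=\sup_{\alpha\in\NN^n}\frac{|\nu^\alpha|}{R_{|\alpha|}M_{|\alpha|}}=\max_{p\in\NN}\frac{|\nu|_\infty^p}{R_pM_p}\ge1.
\end{equation}
The maximum exists because $M_p/M_{p-1}\to\infty$. Multiplying two terms of the maximum and using $(M.2)$, we find
\begin{equation}\label{square}
E_{Hh}(\nu)^2\le c_0E_h(\nu),\qquad h>0.
\end{equation}
As $E_{Hh}(\nu)$ grows faster than every power of $|\nu|_\infty$, it follows that
\begin{equation}\label{sum}
\sum_{\nu\in\ZZ^n}\frac{E_{Hh}(\nu)}{E_h(\nu)}\le\sum_{\nu\in\ZZ^n}\frac{c_0}{E_{Hh}(\nu)}<\infty,\qquad h>0.
\end{equation}

\section{On the space of integrable ultradistributions}\label{integrable}

In this section we express integrability as a growth condition on a numerical sequence. Define
\[
\theta(x)=\prod_{i=1}^n(\rho*1_{[-1/2,1/2]})(x_i),\qquad\chi(x)=\prod_{i=1}^n(\rho*1_{[-3/2,3/2]})(x_i),
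\]
and let $\theta_k=\theta(\cdot-k)$ and $\chi_k=\chi(\cdot-k)$ for $k\in\ZZ^n$. All the norms $\|\theta\|_r$ and $\|\chi\|_r$ are finite, $\sum_k\theta_k=1$, the support of $\chi$ lies in $[-2,2]^n$, and $\chi=1$ on $[-1,1]^n\supseteq\operatorname{supp}\theta$. For $f\in\DP(\RR^n)$ we set
\[
a_\nu(f)=\sum_{k\in\ZZ^n}|\langle f,\chi_ke_\nu\rangle|\in[0,\infty],\qquad\nu\in\ZZ^n.
\]
These sums are estimated by the usual choice of signs.

\begin{lemma}\label{signs}
Let $f\in\DP(\RR^n)$ and $h,C>0$. If $|\langle f,\psi\rangle|\le C\|\psi\|_{2h}$ for all $\psi\in\DM(\RR^n)$, then $a_\nu(f)\le5^nC\|\chi\|_hE_h(\nu)$ for all $\nu\in\ZZ^n$.
\end{lemma}

\begin{proof}
Given a finite set $J\subset\ZZ^n$, choose $\psi=\sum_{k\in J}\varepsilon_k\chi_k$, with $|\varepsilon_k|=1$, so that $\sum_{k\in J}|\langle f,\chi_ke_\nu\rangle|=\langle f,\psi e_\nu\rangle$. By \eqref{leibniz}, this is at most $C\|\psi\|_hE_h(\nu)$. No point lies in more than $5^n$ of the supports of the $\chi_k$, whence $\|\psi\|_h\le5^n\|\chi\|_h$.
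\end{proof}

The passage from constants $h$ to a sequence in $\mathfrak R$ is a diagonal argument, in the spirit of \cite[Lem.~3.4]{K3}.

\begin{lemma}\label{diagonal}
Let $a_\nu\ge0$, $\nu\in\ZZ^n$, satisfy $\sup_\nu a_\nu/E_h(\nu)<\infty$ for every $h>0$. Then $\sum_\nu a_\nu/E_r(\nu)<\infty$ for some $r\in\mathfrak R$.
\end{lemma}

\begin{proof}
By \eqref{sum}, the series $\sum_\nu a_\nu/E_l(\nu)$ converges for each $l\in\ZZ_+$. We can therefore pick integers $0=t_1<t_2<\cdots$ such that
\[
\sum_{|\nu|_\infty\ge t_l}\frac{a_\nu}{E_l(\nu)}\le2^{-l},\qquad l\ge2.
\]
The finite sets $F_l=\{\nu\,|\,t_l\le|\nu|_\infty<t_{l+1}\}$ partition $\ZZ^n$. Pick integers $0=p_0<p_1<\cdots$ such that, for each $\nu\in F_l$, the maximum in \eqref{defE} that defines $E_l(\nu)$ is attained at some $p\le p_l$. Put $r_p=l$ for $p_{l-1}<p\le p_l$. Then $r\in\mathfrak R$ and $R_p\le l^p$ for $p\le p_l$, so that $E_r\ge E_l$ on $F_l$. Thus $\sum_{\nu\in F_l}a_\nu/E_r(\nu)\le2^{-l}$ for all $l\ge2$.
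\end{proof}

We are ready to state the test.

\begin{pro}\label{test}
For $f\in\DP(\RR^n)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $f\in\DT(\RR^n)$;
\item[$(ii)$] $f\in\DL(\RR^n)$;
\item[$(iii)$] $\sup_\nu a_\nu(f)/E_h(\nu)<\infty$ for every $h>0$.
\end{itemize}
\end{pro}

\begin{proof}
We noted $(i)\Rightarrow(ii)$ in Section \ref{prelim}, and $(ii)\Rightarrow(iii)$ follows from \eqref{ind} and Lemma \ref{signs}.

$(iii)\Rightarrow(i)$. Let $\psi\in\DM(\RR^n)$. Expand $\theta_k\psi$ in a Fourier series on the cube $k+(-\pi,\pi)^n$, which contains $\operatorname{supp}\chi_k$, and multiply by $\chi_k$. We get, pointwise on $\RR^n$,
\begin{equation}\label{expansion}
\theta_k\psi=\sum_{\nu\in\ZZ^n}c_{k,\nu}\,\chi_ke_\nu,\qquad c_{k,\nu}=\frac1{(2\pi)^n}\int_{\RR^n}\theta_k\psi e_{-\nu}\,dx.
\end{equation}
Integration by parts gives $|\nu^\alpha c_{k,\nu}|\le\|\partial^\alpha(\theta_k\psi)\|_{L^\infty}$. Hence, for every positive nondecreasing sequence $r$,
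\begin{equation}\label{coeff}
|c_{k,\nu}|\,E_r(\nu)\le\|\theta_k\psi\|_r\le\|\theta\|_{r/2}\|\psi\|_{r/2}.
\end{equation}
In particular, $c_{k,\nu}=O(1/E_h(\nu))$ for some $h>0$. Since $\|\chi_ke_\nu\|_{2Hh}\le\|\chi\|_{Hh}E_{Hh}(\nu)$, we see from \eqref{sum} that the series \eqref{expansion} converges absolutely in $\DM_{K,2Hh}$, where $K=k+[-2,2]^n$. So $f$ may be applied to it term by term.

Now let $r\in\mathfrak R$ be given by Lemma \ref{diagonal} for $a_\nu=a_\nu(f)$; it does not depend on $\psi$. The sum $\psi=\sum_k\theta_k\psi$ is finite, and \eqref{coeff} yields
\begin{equation}\label{final}
|\langle f,\psi\rangle|\le\sum_{k,\nu}|c_{k,\nu}|\,|\langle f,\chi_ke_\nu\rangle|\le\|\theta\|_{r/2}\|\psi\|_{r/2}\sum_\nu\frac{a_\nu(f)}{E_r(\nu)}.
\end{equation}
This is \eqref{proj} with the sequence $r/2\in\mathfrak R$.
\end{proof}

\section{Convolution of Roumieu ultradistributions}\label{convolution}

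We first recall the definition of convolvability from \cite{PB} (see also \cite[Def.~4]{MK}). By Proposition \ref{test}, it makes no difference whether it is stated with $\DT$ or with $\DL$. Write $\varphi^\Delta(x,y)=\varphi(x+y)$.

\begin{de}
The convolution of $S,T\in\DP(\RR^d)$ is said to exist if $\varphi^\Delta(S\otimes T)\in\DT(\RR^{2d})$ for every $\varphi\in\DM(\RR^d)$.
\end{de}

\begin{te}[{\cite[Thm.~8.2]{DPPV}}, there under $(M.3)$]\label{main}
For $S,T\in\DP(\RR^d)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] the convolution of $S$ and $T$ exists;
\item[$(ii)$] $(\varphi*\check S)T\in\DL(\RR^d)$ for every $\varphi\in\DM(\RR^d)$;
\item[$(iii)$] $(\varphi*\check T)S\in\DL(\RR^d)$ for every $\varphi\in\DM(\RR^d)$.
\end{itemize}
\end{te}

\begin{proof}
Condition $(i)$ is symmetric in $S$ and $T$, so it suffices to show $(i)\Leftrightarrow(ii)$. Let $\sigma(x,y)=(x+y,y)$. A derivative of order $p$ of $\Phi\circ\sigma^{\pm1}$ is a signed sum of at most $2^p$ derivatives of $\Phi$ of order $p$, composed with $\sigma^{\pm1}$. Therefore, for every $r$,
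\begin{equation}\label{shear}
\|\Phi\circ\sigma^{\pm1}\|_{2r}\le\|\Phi\|_r.
\end{equation}
For $\varphi\in\DM(\RR^d)$, define $f_\varphi\in\DP(\RR^{2d})$ by $\langle f_\varphi,\Phi\rangle=\langle\varphi^\Delta(S\otimes T),\Phi\circ\sigma\rangle$. In view of \eqref{proj} and \eqref{shear}, $(i)$ means that $f_\varphi\in\DT(\RR^{2d})$ for all $\varphi$. On elementary tensors of test functions we have
\begin{equation}\label{tensor}
\langle f_\varphi,u\otimes\psi\rangle=\langle S\otimes T,(\varphi u)(x+y)\psi(y)\rangle=\langle((\varphi u)*\check S)T,\psi\rangle.
\end{equation}

$(i)\Rightarrow(ii)$. Take $u\in\DM(\RR^d)$ equal to $1$ on $\operatorname{supp}\varphi$. By \eqref{tensor}, \eqref{proj}, and \eqref{leibniz}, there are $r\in\mathfrak R$ and $C>0$ such that
\[
|\langle(\varphi*\check S)T,\psi\rangle|\le C\|u\otimes\psi\|_r\le C\|u\|_{r/2}\|\psi\|_{r/2},\qquad\psi\in\DM(\RR^d).
\]
Thus $(\varphi*\check S)T\in\DT\subseteq\DL$.

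$(ii)\Rightarrow(i)$. Fix $\varphi\in\DM(\RR^d)$ and $h>0$. By \eqref{leibniz}, $u\mapsto\varphi u$ maps the Banach space $\BB_{2h}$ continuously into $\DM(\RR^d)$. Consider on $\BB_{2h}$ the family of linear functionals
\[
u\mapsto\langle((\varphi u)*\check S)T,\psi\rangle,\qquad\text{where }\psi\in\DM(\RR^d),\ \|\psi\|_{2h}\le1.
\]
Each of them is continuous, because $u\mapsto(\varphi u)(x+y)\psi(y)$ is continuous into $\DM(\RR^{2d})$ by \eqref{leibniz} and \eqref{shear}. The family is pointwise bounded by $(ii)$ and \eqref{ind}. The uniform boundedness principle provides $C>0$ such that
\[
|\langle((\varphi u)*\check S)T,\psi\rangle|\le C\|u\|_{2h}\|\psi\|_{2h},\qquad u\in\BB_{2h},\ \psi\in\DM(\RR^d).
\]
Take $u=\chi_je_\mu$ with $j,\mu\in\ZZ^d$, so that $\|u\|_{2h}\le\|\chi\|_hE_h(\mu)$. Lemma \ref{signs}, applied to $((\varphi u)*\check S)T$, and \eqref{tensor} give
\[
\sum_{k\in\ZZ^d}|\langle f_\varphi,\chi_je_\mu\otimes\chi_ke_\nu\rangle|\le5^dC\|\chi\|_h^2\,E_h(\mu)E_h(\nu),\qquad\nu\in\ZZ^d.
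\]
By \eqref{tensor}, the left-hand side vanishes unless $\varphi\chi_j\ne0$, which leaves a finite set of indices $j$ that depends only on $\varphi$. Moreover, $\chi_je_\mu\otimes\chi_ke_\nu$ is the function $\chi_{(j,k)}e_{(\mu,\nu)}$ on $\RR^{2d}$. Summing over $j$ and using \eqref{square}, we obtain
\[
a_{(\mu,\nu)}(f_\varphi)\le C'E_h(\mu)E_h(\nu)\le C'E_h((\mu,\nu))^2\le c_0C'E_{h/H}((\mu,\nu)),
\]
with $C'$ independent of $\mu$ and $\nu$. As $h>0$ was arbitrary, $f_\varphi\in\DT(\RR^{2d})$ by Proposition \ref{test}.
\end{proof}

\begin{re}
The same estimates give the value of the convolution. Let $(\psi_m)$ be a sequence of test functions that is bounded in some $\BB_h$ and is eventually equal to $1$ on each compact set. If $f$ is integrable, dominated convergence in the double series estimated in \eqref{final} shows that $\langle f,\psi_m\rangle$ has a limit that does not depend on $(\psi_m)$. This limit is the integral $\langle f,1\rangle$. Using $(\psi_m\otimes\psi_m)\circ\sigma$ on $\RR^{2d}$, we get from \eqref{tensor}, for convolvable $S$ and $T$,
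\[
\langle S*T,\varphi\rangle:=\langle\varphi^\Delta(S\otimes T),1\rangle=\lim_{m\to\infty}\langle(\varphi*\check S)T,\psi_m\rangle=\langle(\varphi*\check S)T,1\rangle.
\]
On each Banach space $\DM_{K,h}$ this functional of $\varphi$ is the pointwise limit of a sequence of continuous ones. Hence $S*T\in\DP(\RR^d)$.
\end{re}

\begin{thebibliography}{99}

\bibitem{BDN} C.~Bargetz, A.~Debrouwere, E.~A.~Nigsch, \emph{Sequence space representations for spaces of smooth functions and distributions via Wilson bases}, arXiv:2107.00245.

\bibitem{DGM} I.~Daubechies, A.~Grossmann, Y.~Meyer, \emph{Painless nonorthogonal expansions}, J. Math. Phys. \textbf{27} (1986), 1271--1283.

\bibitem{DV1} A.~Debrouwere, J.~Vindas, \emph{On weighted inductive limits of spaces of ultradifferentiable functions and their duals}, Math. Nachr. \textbf{292} (2019), 573--602; arXiv:1710.03731.

\bibitem{DV2} A.~Debrouwere, J.~Vindas, \emph{A projective description of generalized Gelfand-Shilov spaces of Roumieu type}, arXiv:1710.11598.

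\bibitem{DPPV} P.~Dimovski, S.~Pilipovi\'c, B.~Prangoski, J.~Vindas, \emph{Convolution of ultradistributions and ultradistribution spaces associated to translation-invariant Banach spaces}, Kyoto J. Math. \textbf{56} (2016), 401--440; arXiv:1409.4249.

\bibitem{KKP} A.~Kami\'nski, D.~Kova\v cevi\'c, S.~Pilipovi\'c, \emph{The equivalence of various definitions of the convolution of ultradistributions}, Trudy Mat. Inst. Steklov. \textbf{203} (1994), 307--322.

\bibitem{K1} H.~Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{K2} H.~Komatsu, \emph{Ultradistributions, II. The kernel theorem and ultradistributions with support in a submanifold}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 607--628.

\bibitem{K3} H.~Komatsu, \emph{Ultradistributions, III. Vector valued ultradistributions and the theory of kernels}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 653--717.

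\bibitem{MK} S.~Mincheva-Kami\'nska, \emph{Convolution of Roumieu ultradistributions in sequential approach}, arXiv:1911.00503.

\bibitem{PB} S.~Pilipovi\'c, B.~Prangoski, \emph{On the convolution of Roumieu ultradistributions through the $\varepsilon$ tensor product}, Monatsh. Math. \textbf{173} (2014), 83--105; preprint version arXiv:1303.5558.

\bibitem{PPV} S.~Pilipovi\'c, B.~Prangoski, J.~Vindas, \emph{On quasianalytic classes of Gelfand-Shilov type. Parametrix and convolution}, J. Math. Pures Appl. \textbf{116} (2018), 174--210; arXiv:1507.08331.

\bibitem{Sh} R.~Shiraishi, \emph{On the definition of convolutions for distributions}, J. Sci. Hiroshima Univ. Ser. A \textbf{23} (1959), 19--32.

\end{thebibliography}

\end{document}
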